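\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wal}{\operatorname{Wal}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\sump}{\sideset{}{'}\sum}
\newcommand{\sect}[1]{\bigskip\noindent{\large\bf #1}\nopagebreak\medskip}
\newcommand{\pt}[1]{\medskip{\bf #1}}
\newcommand{\st}[1]{\smallskip{\sc #1}}

\begin{document}

\begin{center}
{\Large\bf Nonstandard Plancherel formulas of type $BC_n$\\
and Bergman weights for Jack polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
Neretin showed that the index hypergeometric transform is unitary on a
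weighted Bergman space in the disk. We extend this theorem to the
Heckman--Opdam transform of type $BC_n$, for every rank and every positive
Jack parameter. The Hilbert space consists of symmetric holomorphic functions
in the polydisk, and the Jack polynomials form an orthogonal basis of it.

The main point is that the scalar product is still an integral over the
polydisk. We build the weight from an explicit system of
Knizhnik--Zamolodchikov type and find exactly when an integrable weight
exists. We prove that it is positive under conditions of Wallach type, and
that these conditions are sharp for an open set of parameters.}

\pt{0.1. The index hypergeometric transform in $n$ variables.}
Fix $n\ge1$ and $b,c,k>0$. Put $\delta=(n-1)k$ and
$\Delta(x)=\prod_{i<j}(x_i-x_j)$. Let $\Phi_s(x)$ be the Heckman--Opdam
hypergeometric function of type $BC_n$ (see 1.3). For a symmetric function $f$
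on $\R_+^n$ set
\[
\widehat f(s)=\int_{\R^n_+}f\,\Phi_s\,d\mu,\qquad
d\mu=|\Delta(x)|^{2k}\prod_j x_j^{b+c-1}(1+x_j)^{b-c}\,dx .
\]
For $n=1$ we have $\Phi_s(x)={}_2F_1(b+is,b-is;b+c;-x)$, and this is the index
hypergeometric transform. For special $b,c,k$ it is the spherical transform of
a symmetric space of rank $n$.

Let $n=1$, $a>b$, $a>c$, $2a>1$. Theorem 5.3 of Neretin \cite{N1} says that a
renormalization of this transform is unitary on the space of holomorphic
functions in the unit disk $\D$ with the weight
\[
\frac{(1-|z|^2)^{2a-2}}{\pi\Gamma(2a-1)}\;
{}_2F_1(a-b,a-c;2a-1;1-|z|^2).\tag{0.1}
\]
Its image is $L^2$ with the weight of the continuous dual Hahn polynomials.
We prove such a theorem for all $n$ and $k$.

\pt{0.2. Results.}
Let $P_\lambda(z_1,\dots,z_n)$ be the monic Jack polynomials with parameter
$1/k$. They are orthogonal for the scalar product $(\cdot,\cdot)_0$ given by
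$|\Delta(z)|^{2k}$ times the normalized Haar measure on the torus. For $a>0$
put
\[
m(x)=\frac{\Gamma(1+x)\Gamma(b+c+x)}{\Gamma(a+b+x)\Gamma(a+c+x)},
\]
\[
\langle P_\lambda,P_{\lambda'}\rangle=(P_\lambda,P_{\lambda'})_0
\prod_{j=1}^n m\bigl(\lambda_j+(n-j)k\bigr).\tag{0.2}
\]
The completion $W^a_{b,c}$ of the symmetric polynomials is a space of
holomorphic functions in $\D^n$ (see 1.1). For $n=1$ it is Neretin's space, by
\cite[Lemma 5.1]{N1}. Put
\[
\Gamma_0=\prod_{j=0}^{n-1}\frac{\Gamma(b+c+jk)\Gamma(1+k+jk)}{\Gamma(1+k)},
\qquad
\Gamma_1=\prod_{j=0}^{n-1}\Gamma(a+b+jk)\Gamma(a+c+jk).
\]
Let $\varphi_a(x)=\prod_j(1+x_j)^{-a-b-\delta}$, and define
\[
J^a_{b,c}f(s)=\frac1{\Gamma_0\prod_j|\Gamma(a+is_j)|^2}\int_{\R_+^n}
f\Bigl(\frac{x_1}{1+x_1},\dots,\frac{x_n}{1+x_n}\Bigr)\varphi_a\Phi_s\,d\mu,
\]
\[
\sigma(s)=\frac1{(2\pi)^n}\prod_j
\Bigl|\frac{\Gamma(a+is_j)\Gamma(b+is_j)\Gamma(c+is_j)}{\Gamma(2is_j)}\Bigr|^2
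\prod_{j<l,\,\pm}
\Bigl|\frac{\Gamma(k+is_j\pm is_l)}{\Gamma(is_j\pm is_l)}\Bigr|^2 .
\]

\st{Theorem A.} {\it For all $a,b,c,k>0$ the map $J^a_{b,c}$ extends from
polynomials to a unitary operator from $W^a_{b,c}$ onto the space of symmetric
functions in $L^2(\R_+^n,\sigma\,ds)$.}

\st{Theorem B.} {\it A symmetric function $w\in L^1(\D^n)$ such that
\[
\langle f_1,f_2\rangle=\int_{\D^n}f_1(z)\overline{f_2(z)}\,w(z)\,dz\tag{0.3}
\]
for all symmetric polynomials exists if and only if $2a>1$. It is unique, real,
and real analytic off the hyperplanes $z_i=0$, $z_i=z_j$. It is given by
formula {\rm(5.2)} in terms of a solution of the system {\rm(4.1)}.}

\smallskip
For $\theta\ge0$ define the Wallach set
\[
\Wal(\theta)=\{0,\theta,\dots,(n-1)\theta\}\cup\bigl((n-1)\theta,\infty\bigr).
\]

\st{Theorem C.} {\it Let $2a>1$, and let $\theta$ be either $k$ or $|1-k|$.

{\rm a)} Suppose that $a-c$ and $a+c-1$ both lie in $\Wal(\theta)$, or that
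$a-b$ and $a+b-1$ both do. Then $w>0$ off the hyperplanes, and $W^a_{b,c}$ is
the space of all symmetric holomorphic functions in $L^2(\D^n,w\,dz)$.

{\rm b)} Let $k<1$, $\theta\le1/n$ and $|b+c-1|\ge(n-1)\theta$. If $w\ge0$,
then}
\[
a+\min(b,c)-\min(1,b+c)\in\Wal(\theta).
\]

In particular, $w$ is positive as soon as
\[
a-\tfrac12\ \ge\ \min\bigl(|b-\tfrac12|,|c-\tfrac12|\bigr)
+(n-1)\min\bigl(k,|1-k|\bigr).
\]
The two parts meet when $k<1$, $\theta\le1/n$, $b\ge c$,
$b+c\ge1+(n-1)\theta$ and $a-c\in\Wal(\theta)$. In that case $w\ge0$ if and
only if $a+c-1\in\Wal(\theta)$. We do not determine the positivity set for all
parameters; see 7.2.

\pt{0.3. Earlier work.}
For multiplicities coming from real bounded symmetric domains, the spaces
$W^a_{b,c}$ are radial parts of Berezin spaces. They were studied by Zhang
\cite{Z1}, and by Neretin \cite{N2} for ${\rm U}(p,q)$, where $k=1$ and one
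works with determinants of functions of one variable. In the group cases the
scalar product comes from a bounded symmetric domain, and Wallach sets govern
the existence of measures on that domain; see \cite{KM} and its references.
For arbitrary positive multiplicities Zhang \cite{Z2} computed
$\widehat\varphi_a$ and the transforms of Jacobi-type functions. Theorem A is
close to these works, and its proof uses Zhang's identity (1.3) and his way of
computing $\widehat\varphi_a$.

Theorems B and C are the main new results. For general $k$ there is no matrix
domain to integrate over. The closest result we know for all $n$ and $k$ is the
eigenvalue density of Killip and Kozhan \cite{KK}, which turns out to be the
case $a=c$, $2a-1=k$ of our weight (see 6.3). Xiao, Chen and Ryu \cite{XCR}
identified the eigenvalue densities of complex symmetric and self-dual Gaussian
matrices ($k=\frac12,2$) with solutions of the Calogero system in $z,\bar z$.
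Like them, we get equations for a density from an adjointness relation. Matrix
weights built from Knizhnik--Zamolodchikov equations appear, on a real space,
in work of Dunkl and of Shelley-Abrahamson \cite{SA}. Our positivity argument
is modelled on equations of Lindblad type \cite{Li}.

\pt{0.4. Contents.}
Known facts are collected in \S1. In \S2 we extend (0.2) to nonsymmetric
polynomials, and in \S3 we deduce Theorem A. In \S4 we solve the system that
defines the weight. Theorem B is proved in \S5, and Theorem C in \S\S6--7.

\pt{0.5. Notation.}
We write $z=u^2$ for $z_j=u_j^2$, and $dz$, $du$ for Lebesgue measure on
$\C^n$. Put $\cP=\C[u_1,\dots,u_n]=\bigoplus_d\cP_d$ and
\[
\nu=2a-1,\qquad \kappa=b+c-\tfrac12,\qquad \eta=1-2c .
\]
Let $G=G_n$ be the group of signed permutations. Its reflections are
$r_i:u_i\mapsto-u_i$ and $r_{ij}^\eps:(u_i,u_j)\mapsto(\eps u_j,\eps u_i)$,
where $\eps=\pm1$. For fixed $i$, the symbol $\sum'$ is the sum over $j\ne i$
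and $\eps=\pm1$. In operators, coefficients stand to the left of reflections.

\sect{\S1. Preliminaries}

\pt{1.1. Jack polynomials} (see \cite[VI.10]{Ma}).
The coefficients of $P_\lambda$ are nonnegative, and $P_\lambda(1,\dots,1)$
grows at most polynomially in $\lambda$. We have
$P_{\lambda+(1^n)}=z_1\cdots z_nP_\lambda$. If $\lambda_n=0$, then setting
$z_n=0$ gives the Jack polynomial in $n-1$ variables. Finally,
\[
\begin{gathered}
(P_\lambda,P_\lambda)_0=n!\prod_{i<j}
\gamma\bigl(\lambda_i-\lambda_j+(j-i)k\bigr),\\
\gamma(x)=\frac{\Gamma(x+k)\Gamma(x+1-k)}{\Gamma(x)\Gamma(x+1)} .
\end{gathered}\tag{1.1}
\]
Hence $\|1\|^2=\Gamma_0/\Gamma_1$, and the series
$\sum P_\lambda(z)P_\lambda(\bar\zeta)/\|P_\lambda\|^2$ converges locally
uniformly in $\D^n\times\D^n$. So $W^a_{b,c}$ is a space of holomorphic
functions with this reproducing kernel. Up to a constant, the kernel is the
Jack series
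${}_2F_1^{(1/k)}(a+b+\delta,a+c+\delta;b+c+\delta;z,\bar\zeta)$.

\pt{1.2. Dunkl--Opdam operators.}
Here $k\ge0$. Define $(\cdot,\cdot)_0$ on $\cP$ by the weight
$|\Delta(u^2)|^{2k}$ on the torus, and put
\[
Y_i=u_i\partial_i+k\sump\frac{u_i}{u_i-\eps u_j}(1-r_{ij}^\eps)
+k\sum_{j<i,\,\eps}r_{ij}^\eps .
\]
On polynomials in $z$ these are twice the Cherednik operators of type $A$. We
use the following standard facts \cite{DO,Op,BF}.

(i) The operators $Y_i,r_i$ commute pairwise, preserve each $\cP_d$, and are
self-adjoint for $(\cdot,\cdot)_0$.

(ii) They are triangular in the monomial basis. The diagonal entry of $Y_i$ at
$u^\alpha$ is at least $\alpha_i$.

(iii) Symmetric functions of the pairs $(Y_i,r_i)$ commute with $G$.

(iv) A symmetric function of the $Y_i$ acts on $P_\lambda(u^2)$ by its value at
the point with coordinates $2\lambda_j+2(n-j)k$. If $P^+_\lambda$ is the Jack
polynomial for $k+1$, then it acts on $\Delta(u^2)P^+_\lambda(u^2)$ by its value
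at the point with coordinates $2\lambda_j+2(n-j)(k+1)$.

\pt{1.3. Heckman--Opdam functions} (see \cite{Op}, and \cite[\S\S1--2]{HOS} for
negative multiplicities).
Put $x_j=\sinh^2t_j$. Give the roots $\pm2t_i$, $\pm4t_i$, $\pm2t_i\pm2t_j$ the
multiplicities $k_\alpha=2c-1$, $b-c+\frac12$, $k$ respectively. Then
$\rho_j=2b+2(n-j)k$. The Cherednik operators
\[
\cD_i=\frac{\partial}{\partial t_i}+\frac12\sum_{\alpha>0}k_\alpha
\frac{\partial\alpha}{\partial t_i}
\Bigl(\coth\frac\alpha2\,(1-r_\alpha)-r_\alpha\Bigr)\tag{1.2}
\]
commute. For a symmetric polynomial $p$ put
$\cD(p)=p(-\cD_1^2/4,\dots,-\cD_n^2/4)$. This operator commutes with $G$ and is
its own formal transpose with respect to $d\mu$. The function $\Phi_s$ is
$G$-invariant and analytic in $t$, with $\Phi_s(0)=1$ and
$\cD(p)\Phi_s=p(s^2)\Phi_s$.

We need three results. The first is Zhang's identity \cite[Theorem 2.1]{Z2}:
\[
\prod_{j=1}^n\bigl(a^2-\cD_j^2/4\bigr)\,\varphi_a
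=\prod_{j=0}^{n-1}(a+b+jk)(a+c+jk)\cdot\varphi_{a+1}.\tag{1.3}
\]
After division by $\varphi_a$ it is polynomial in the parameters, so it holds
for all their values. The second is the inversion formula at the origin
\cite{Op,Sch}. If the multiplicities are positive, then for invariant $f$ in
the Harish-Chandra Schwartz space
\[
f(0)={\rm const}\int_{\R_+^n}\widehat f(s)\,
\frac{\sigma(s)\,ds}{\prod_j|\Gamma(a+is_j)|^2}.\tag{1.4}
\]
The third is the dual Hahn case of Gustafson's integral \cite{Gu,vD}:
\[
\int_{\R_+^n}\sigma(s)\,ds=\Gamma_0\Gamma_1 .\tag{1.5}
\]

For a $G$-invariant Lipschitz function $\psi(t)$, let $\cE(\psi)$ be the space
of smooth functions all of whose derivatives are $O(e^{-\psi})$. The $\cD_i$
act continuously on $\cE(\psi)$. Indeed, near a wall the divided difference is
an average of a derivative over a short segment. Let $t^+$ be the dominant
point of the orbit $Gt$.

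\st{Lemma 1.1.} {\it For real $s$ and every $\beta>0$ we have
$\Phi_s\in\cE(\rho(t^+)-\beta|t|)$.}

\st{Proof.} For positive multiplicities this follows from Schapira's estimates
\cite[\S3]{Sch}. We reduce to that case as in \cite[\S2]{HOS}. The relation
$\Phi_s^{b,c}=\prod(1+x_j)^{c-b}\Phi_s^{c,b}$ allows us to exchange $b$ and
$c$. By the shift formula, $\Phi_s^{b,c,k}$ is obtained from
$\Phi_s^{b+1,c,k+1}$ by multiplying by
$\prod_j\sinh2t_j\prod_{i<j,\pm}\sinh(t_i\pm t_j)$ and applying a polynomial in
the $\cD_i$. The growth of this product equals the change of $\rho$. So the
claim for $(b+1,c,k+1)$ implies the claim for $(b,c,k)$. Finitely many such
steps make all multiplicities positive.

\smallskip
Consequently $\varphi_a\Phi_s\in L^1(d\mu)$ for every $a>0$.

\sect{\S2. A scalar product on all polynomials}

\pt{2.1. Lowering and raising operators.}
Define operators on $\cP$ by
\begin{align*}
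T_i&=\partial_i+k\sump\frac{1-r_{ij}^\eps}{u_i-\eps u_j}
+\frac\kappa{u_i}(1-r_i),\\
S_i&=u_i^2\partial_i+2(a+b+\delta)u_i
+k\sump\frac{\eps u_iu_j}{u_i-\eps u_j}(1-r_{ij}^\eps)
-(\kappa+\eta)u_i(1-r_i).
\end{align*}
The $T_i$ are the Dunkl operators of type $B$; they commute.

\st{Lemma 2.1.} {\it Let $k\ge0$, and let $a+b$, $a+c$, $b+c$ be positive.
There is a $G$-invariant scalar product on $\cP$, continuous in the parameters,
for which the $\cP_d$ are orthogonal and
\[
\langle T_if_1,f_2\rangle=\langle f_1,S_if_2\rangle.\tag{2.1}
\]
On symmetric polynomials in $z=u^2$ it equals {\rm(0.2)}.}

\st{Proof.} For $x\ge0$ put
\[
m_{1}(2x)=m(x),\qquad m_{-1}(2x+1)=m(x)\,\frac{x+b+c}{x+a+b}.
\]
By (i) and (ii), the operator $M=\prod_im_{r_i}(Y_i)$ is well defined and
positive. Set $\langle f_1,f_2\rangle=(f_1,Mf_2)_0$. All claims but (2.1) follow
from (i)--(iv), and it suffices to prove (2.1) for $i=1$. We use a form of the
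Knop--Sahi recursion \cite{KS}.

From the definitions, $u_1T_1=A(Y_1,r_1)$ and $S_1=B(Y_1,r_1)u_1$, where
\begin{align*}
A(y,1)&=y, & A(y,-1)&=y+2\kappa,\\
B(y,1)&=y+2(a+c-1), & B(y,-1)&=y+2(a+b)-1 .
\end{align*}
Let $Y_i'$ be defined like $Y_i$, but for the order $2,\dots,n,1$ of the
indices. The relation $r^\eps_{1j}u_1=\eps u_jr^\eps_{1j}$ gives
\[
Y_1u_1=u_1(Y_1'+1),\qquad Y_iu_1=u_1Y_i'\quad(i>1).
\]
By (iii), $M$ does not change if $Y$ is replaced by $Y'$.

Multiplication by $u_1$ is an isometry for $(\cdot,\cdot)_0$. Hence (2.1)
follows from $A(Y_1,r_1)u_1M=MB(Y_1,r_1)u_1$. Apply both sides to a joint
eigenvector of all $Y'_i,r_i$ with $Y'_1=y$, $r_1=\eps$. The identity becomes
\[
m_\eps(y)A(y+1,-\eps)=m_{-\eps}(y+1)B(y+1,-\eps).
\]
For $\eps=1$ this is the definition of $m_{-1}$. For $\eps=-1$ it is the
relation $(x+1)(x+b+c)m(x)=(x+a+b)(x+a+c)m(x+1)$.

\pt{2.2. Cyclicity.}

\st{Lemma 2.2.} {\it The $S_i$ commute, $\cP_{d+1}=\sum_iS_i\cP_d$, and the map
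$f\mapsto f(S)1$ is bijective on each $\cP_d$.}

\st{Proof.} The $S_i$ are adjoint to commuting operators. Next,
\[
\sum_iu_iT_i=\sum_i\bigl(u_i\partial_i+\kappa(1-r_i)\bigr)
+k\sum_{i<j,\,\eps}(1-r_{ij}^\eps).
\]
Since $\kappa>-\frac12$, this operator has a positive definite matrix in the
monomial basis of $\cP_{d+1}$. So the $T_i$ have no common kernel there, and
(2.1) gives the second claim. Hence $f\mapsto f(S)1$ maps $\cP_d$ onto itself.

\sect{\S3. The Plancherel formula}

We prove Theorem A.

\pt{3.1. The scalar product and the value at the origin.}
Put $u_j=\tanh t_j$, so that $z_j=x_j/(1+x_j)$. Since
$\coth(t_i-\eps t_j)=(1-\eps u_iu_j)/(u_i-\eps u_j)$, formula (1.2) gives
\[
\varphi_a^{-1}\cD_i\varphi_a=T_i-S_i-\frac12\sum_{\alpha>0}k_\alpha
\frac{\partial\alpha}{\partial t_i}\,r_\alpha .
\]
By Lemma 2.1, the adjoint of this operator is its conjugate by $-1\in G$. The
operator $L_p=\varphi_a^{-1}\cD(p)\varphi_a$ commutes with $G$. Therefore
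$L_p^*=L_{\bar p}$.

Put $f_p=L_p1$. This is a symmetric polynomial in $z$. If $p^{\rm top}$ is the
top homogeneous part of $p\neq0$, then the top part of $f_p$ is
$p^{\rm top}(-S^2/4)1$, which is nonzero by Lemma 2.2. So $p\mapsto f_p$
preserves degrees and is a bijection of the space of symmetric polynomials.
Moreover,
\[
\|f_p\|^2=\langle f_{p\bar p},1\rangle
=f_{p\bar p}(0)\,\Gamma_0/\Gamma_1.\tag{3.1}
\]

\pt{3.2. The image of $f_p$.}
We have
\[
\widehat{\varphi_af_p}(s)=p(s^2)\,\widehat\varphi_a(s).\tag{3.2}
\]
To justify the integration by parts, approximate $\varphi_a$ by compactly
supported invariant functions in $\cE(-\log\varphi_{a/2})$ and use Lemma 1.1.

By (1.3) and (3.2), the ratio
$\Gamma_1\widehat\varphi_a(s)/\prod|\Gamma(a+is_j)|^2$ has period $1$ in $a$.
As $a\to\infty$, the measure $\varphi_a\,d\mu$ concentrates at the origin. By
Selberg's integral,
\[
\widehat\varphi_a(s)\sim\int\varphi_a\,d\mu=\frac{\Gamma_0}{\Gamma_1}
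\prod_{j=0}^{n-1}\Gamma(a+b+jk)\Gamma(a-b-jk).
\]
So the ratio tends to $\Gamma_0$, and hence equals $\Gamma_0$. Thus
\[
J^a_{b,c}f_p(s)=p(s^2)/\Gamma_1 .\tag{3.3}
\]

\pt{3.3. Unitarity.}
If the multiplicities are positive, then (1.4) applied to $\varphi_af_p$ and to
$\varphi_a$ gives
\[
f_p(0)\int\sigma\,ds=\int p(s^2)\,\sigma\,ds .
\]
Both sides are analytic in $a,b,c>0$, so the identity holds in this whole
range. Together with (3.1), (1.5) and (3.3) it gives
\[
\|f_p\|^2=\Gamma_1^{-2}\int|p(s^2)|^2\sigma\,ds=\|J^a_{b,c}f_p\|^2 .
\]
The weight $\sigma$ decays exponentially, so the functions $p(s^2)$ are dense
in the target space. Theorem A is proved.

\sect{\S4. A system of Knizhnik--Zamolodchikov type}

In this section $a,b,c,k$ are complex and $\operatorname{Re}\nu>0$.

\pt{4.1. The system.}
Let $U$ be the set of $u\in\overline\D^n$ with $u_i\ne0$ and $u_i\ne\pm u_j$
for $i\neq j$. Put $U^\circ=U\cap\D^n$, $\partial U=U\setminus U^\circ$, and
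\[
X=\{(u,v):\ u\in U^\circ,\ v=g\bar u\text{ for some }g\in G\}.
\]
The manifold $X$ is a disjoint union of $|G|$ copies of $U^\circ$. So a
function on $X$ is the same as a $\C^G$-valued function on $U^\circ$. The forms
$du_i,dv_i$ are a basis of the complex $1$-forms on $X$, which defines
$\partial/\partial u_i$ and $\partial/\partial v_i$. In this section
reflections act on the second argument: $(rF)(u,v)=F(u,rv)$.

Put $y_i=u_iv_i$ and
\[
\xi_{ij}^\eps=\frac{(u_i-\eps u_j)(v_i-\eps v_j)}{(1-\eps u_iv_j)(1-\eps u_jv_i)}
=1-\frac{(1-y_i)(1-y_j)}{(1-\eps u_iv_j)(1-\eps u_jv_i)} .
\]
Our system is
\[
\begin{split}
dF=\nu F\sum_id\log(1-y_i)
&+\sum_i(r_iF)\bigl(\kappa\,d\log y_i+\eta\,d\log(1+y_i)\bigr)\\
&+k\sum_{i<j,\,\eps}(r_{ij}^\eps F)\,d\log\xi_{ij}^\eps .
\end{split}\tag{4.1}
\]

We first relate it to (2.1). Let $\varpi(u)=\Delta(u^2)^k\prod u_i^\kappa$. We
treat $\varpi$ as a $G$-invariant symbol, since only the invariant form
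$d\log\varpi$ is used. The formal transposes of $T_i,S_i$ with respect to
$\varpi$ are
\begin{align*}
T_i'&=-\partial_i+k\sump\frac{r_{ij}^\eps}{u_i-\eps u_j}+\frac\kappa{u_i}r_i,\\
S_i'&=-u_i^2\partial_i+(\nu-1)u_i
+k\sump\frac{\eps u_iu_j}{u_i-\eps u_j}r_{ij}^\eps-(\kappa+\eta)u_ir_i .
\end{align*}
They satisfy
\[
\varpi^{-1}T_i'\varpi=-T_i,\qquad
\varpi^{-1}S_i'\varpi=-S_i\big|_{a\mapsto1-a}.\tag{4.2}
\]
The formulas involving $S_i$ use
$u_i^2\partial_i\log\varpi=(2\delta+\kappa)u_i+k\sum'\eps u_iu_j/(u_i-\eps u_j)$.
We write $T'_{i,u}$, $T'_{i,v}$, and so on, to show the variable in the
derivative and the coefficients.

\st{Lemma 4.1.} {\it Put $\Psi=F/\prod(1-y_i)$. Then {\rm(4.1)} is equivalent
to}
\[
T'_{i,u}\Psi=S'_{i,v}\Psi,\qquad T'_{i,v}\Psi=S'_{i,u}\Psi
\qquad(1\le i\le n).\tag{4.3}
\]

\st{Proof.} In terms of $\Psi$, the $du_i$-component of (4.1) is
\[
(1-y_i)\frac{\partial\Psi}{\partial u_i}=\Bigl[(1-\nu)v_i
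+k\sump\frac{1-\eps u_jv_i}{u_i-\eps u_j}\,r_{ij}^\eps
+\Bigl(\frac\kappa{u_i}+(\kappa+\eta)v_i\Bigr)r_i\Bigr]\Psi .
\]
The $dv_i$-component is obtained by exchanging the letters $u$ and $v$. After
substitution of these derivatives, both sides of the first equation (4.3)
become
\[
\frac{v_i}{1-y_i}\Bigl[\nu-1-k\sump r_{ij}^\eps-(2\kappa+\eta)r_i\Bigr]\Psi .
\]
The second equation is symmetric to the first. Conversely, (4.3) is a linear
system for $\partial\Psi/\partial u_i$ and $\partial\Psi/\partial v_i$ with
determinant $1-y_i^2\ne0$. So it determines these derivatives.

\st{Lemma 4.2.} {\it The system {\rm(4.1)} is flat.}

\st{Proof.} Regard $u,v$ as independent. The pullbacks of (4.1) under
$v\mapsto gv$ form a rational connection with fibre $\C^G$. After
multiplication by a fixed polynomial, the entries of its curvature are
polynomials in $u,v$ of degree at most some $N$. They are also polynomial in
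$a,b,c,k$.

Let $(a,b,c,k)$ be real and close to $(\frac34,0,\frac12,0)$, with $k\ge0$.
Take a real homogeneous orthonormal basis $f_j$ of $\cP$ for the scalar product
of Lemma 2.1, with $a$ replaced by $1-a$. The formal series
$K(u,v)=\sum f_j(u)f_j(v)$ is invariant under the diagonal action of $G$. By
(2.1), $T_i$ in either variable acts on $K$ as $S_i|_{a\mapsto1-a}$ in the
other. Put
\[
K_g=K(u,gv)\prod_i\bigl(1-u_i(gv)_i\bigr).
\]
By (4.2) and Lemma 4.1, the vector $(\varpi(u)\varpi(v)K_g)_g$ is a formal flat
section. So each row of the curvature gives a linear relation among the $K_g$,
with polynomial coefficients of degree at most $N$.

At the point $(\frac34,0,\frac12,0)$ we have
$K_g={\rm const}\prod(1-u_i(gv)_i)^{1/2}$. Square roots of pairwise
nonproportional square-free polynomials are linearly independent over
$\C(u,v)$. So at this point there is no nontrivial relation of degree at most
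$N$. This means that a certain finite minor, made of Taylor coefficients of the
$K_g$, is nonzero. It stays nonzero for nearby parameters. Hence the curvature
vanishes on a subset of $\R^4$ with nonempty interior, and so it vanishes
identically.

\pt{4.2. The distinguished solution.}
Define numbers $c_r$ by
\[
R_i=\nu+\eta r_i-k\sump r_{ij}^\eps=\sum_rc_r\,r,
\qquad r\in\{1,r_i,r_{ij}^\eps\}.
\]
For $(u,v)\in X$, exactly one of these $r$ satisfies $(rv)_i=\bar u_i$. With
this $r$, put
\[
(\Pi_iF)(u,v)=\nu^{-1}c_r\,F(u,rv).
\]
Then $\Pi_i$ is a constant projection in $\C^G$. Among the factors under the
logarithms in (4.1), only those equal to $1-|u_i|^2$ vanish somewhere on $U$.
So for $E=F/\prod(1-|u_i|^2)^\nu$ the system has the form
\[
dE=\Bigl(\sum_i\nu(\Pi_i-1)\,d\log(1-|u_i|^2)+\Omega\Bigr)E,\tag{4.4}
\]
where $\Omega$ is real analytic on $U$, including $\partial U$. By flatness,
the $\Pi_i$ commute.

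For $I\subset\{1,\dots,n\}$ put $V_I=\bigcap_{i\in I}\operatorname{Im}\Pi_i$.
Call a component of a vector in $\C^G$ {\it $I$-diagonal} if $v_i=\bar u_i$ on
it for all $i\in I$. A vector of $V_I$ is determined by its $I$-diagonal
components, as one sees by applying $E=\Pi_iE$ successively for $i\in I$. These
components can be arbitrary, because $\prod_{i\in I}\Pi_i$ does not change
them.

\st{Lemma 4.3.} {\it There is a unique solution $E=E^{(n)}$ of {\rm(4.4)} that
is real analytic on $U$ and satisfies $E(u,\bar u)=1$ when all $|u_i|=1$. It is
holomorphic in the parameters, and $E(gu,gv)=E(u,v)$ for $g\in G$. If $|u_i|=1$
and $v_i=\bar u_i$, then $E^{(n)}(u,v)$ equals $E^{(n-1)}$ of the remaining
variables.}

\st{Proof.} {\it Local solutions.} Let $u^0\in\partial U$ and
$I=\{i:|u_i^0|=1\}$. We claim that evaluation at $u^0$ is a bijection from
germs of analytic solutions onto $V_I$.

Take coordinates $\zeta_j$ centred at $u^0$, with $\zeta_i=1-|u_i|^2$ for
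$i\in I$. Contract (4.4) with the Euler field $\sum\zeta_j\partial_j$. The
matrix $\nu\sum_{i\in I}(\Pi_i-1)$ has kernel $V_I$, and its eigenvalues lie in
$\{0,-\nu,-2\nu,\dots\}$. None of them is a positive integer. So the contracted
equation has exactly one power series solution with a given constant term in
$V_I$, and no others. This series converges and is holomorphic in the
parameters, by the usual majorant argument at a regular singular point. By
flatness, its covariant derivatives along the fields $\zeta_j\partial_j$ solve
the same contracted equation. They vanish at $u^0$, so they vanish identically.
This proves the claim.

{\it Faces.} On the face $|u_i|=1$ consider the components with
$v_i=\bar u_i$. There $y_i=1$ and $\xi_{ij}^\eps=1$. So the terms with $r_i$
and $r_{ij}^\eps$ restrict to zero on the face. Hence these components of an
analytic solution do not depend on $\arg u_i$, and they satisfy the system of
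rank $n-1$.

{\it Gluing.} We use induction on $n$, with $E^{(0)}=1$. For
$u^0\in\partial U$, let $e(u^0)\in V_I$ be the vector whose $I$-diagonal
components are given by $E^{(n-|I|)}$. Let $E'$ be the local solution with
$E'(u^0)=e(u^0)$. Fix $i\in I$. At $u^0$, the $\{i\}$-diagonal part of $E'$ and
the vector $E^{(n-1)}$ both lie in $V_{I\setminus i}$ and have the same
$(I\setminus i)$-diagonal components. So they are equal at $u^0$. By the two
previous steps they are equal on the face near $u^0$.

Thus $E'(u)=e(u)$ for all $u\in\partial U$ near $u^0$, and the local solutions
glue along $\partial U$. The map $(u,t)\mapsto tu$ is a homeomorphism
$\partial U\times(0,1]\to U$, and the system is flat and regular on $U^\circ$.
Hence the solution extends to all of $U$.

Uniqueness holds because $\dim V_{\{1,\dots,n\}}=1$ and $U^\circ$ is connected.
The system is invariant under the diagonal action of $G$, so $E$ is invariant
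as well.

\smallskip
From now on $E$, $F$, $\Psi$ refer to this solution.

\pt{4.3. An estimate.}
Put $\|E(u)\|=\max_g|E(u,g\bar u)|$.

\st{Lemma 4.4.} {\it With $C$ locally bounded in the parameters,}
\[
\|E(u)\|\le C\,|\Delta(u^2)|^{-2|k|}\prod_i|u_i|^{-2|\kappa|}.
\]

\st{Proof.} We use induction on $n$. Assume that $t_0=|u_n|<1$ is the largest
modulus. Move $u_n=te^{i\phi}$ along $t_0\le t\le1$, keeping the other
variables fixed. Then
\[
\frac{dE}{dt}=\Bigl(\nu(\Pi_n-1)\frac{d}{dt}\log(1-t^2)+A(t)\Bigr)E,
\]
and (4.1) shows that
\[
\|A(t)\|\le\frac{2|\kappa|}t+\sum_{j<n,\,\eps}
\frac{2|k|}{|te^{i\phi}-\eps u_j|}+\frac C{1-t_0}.
\]
At $t=1$ we have $\|E\|\le C\|E^{(n-1)}\|$, by Lemma 4.3 and $E=\Pi_nE$.

Put $t_1=(1+t_0)/2$. On $[t_1,1]$ the integral of $\|A\|$ is bounded. The
propagator of the singular term from $t$ to $t'<t$ is
\[
\Pi_n+(1-\Pi_n)\Bigl(\frac{1-t^2}{1-t'^2}\Bigr)^\nu,
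\]
which is bounded as well. Variation of constants and Gronwall's inequality give
$\|E\|\le C\|E^{(n-1)}\|$ at $t=t_1$.

On $[t_0,t_1]$ the norm of the singular term has bounded integral. If
$|\zeta|\le t_0$, then $|te^{i\phi}-\zeta|$ increases with $t\ge t_0$, and the
argument of $te^{i\phi}-\zeta$ has total variation at most $\pi$. Therefore
\[
\int_{t_0}^1\frac{dt}{|te^{i\phi}-\zeta|}
\le\pi+\log\frac2{|t_0e^{i\phi}-\zeta|}.
\]
Gronwall's inequality now gives
\[
\|E(u)\|\le C|u_n|^{-2|\kappa|}\prod_{j<n}|u_n^2-u_j^2|^{-2|k|}\,\|E^{(n-1)}\|,
\]
which completes the induction.

\sect{\S5. The integral formula for the scalar product}

\pt{5.1. All polynomials.}
Let $a>\frac12$ and $b,c,k>0$. Put
$\omega=|\Delta(u^2)|^{2k}\prod|u_i|^{2\kappa}$. The measure $\omega\,du$ on
$X$ is $G\times G$-invariant, and
$d\log\omega=d\log\varpi(u)+d\log\varpi(v)$.

\st{Proposition 5.1.} {\it For all $f_1,f_2\in\cP$,}
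\[
\langle f_1,f_2\rangle=\Bigl(\frac{2^\nu}{\pi\Gamma(\nu)}\Bigr)^n
\int_Xf_1(u)\overline{f_2(\bar v)}\,\Psi(u,v)\,\omega\,du.\tag{5.1}
\]

\st{Proof.} We may take real polynomials. Denote the integral by $I(f_1,f_2)$.
Lemma 4.4 and the inequality $|1-u_iv_i|^2\ge(1-|u_i|^2)(1-|v_i|^2)$ give
\[
|\Psi\omega|\le C\prod_i|u_i|^{2\operatorname{Re}\kappa-2|\kappa|}
(1-|u_i|^2)^{\operatorname{Re}\nu-1}.
\]
Since $\kappa>-\frac12$ and $\nu>0$, the integral converges. It is holomorphic
in $a,b,c$ near the real domain under consideration.

Suppose first that $\kappa>0$ and $\nu>1$. Then $\Psi\omega$ is bounded and
tends to zero uniformly at the boundary of the polydisk. Insert a $G$-invariant
cutoff that removes the $\beta$-neighbourhoods of this boundary and of the
reflection hyperplanes, and integrate by parts. The gradient of the cutoff is
$O(1/\beta)$. The hyperplanes have real codimension two and contribute
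$O(\beta)$. The boundary contributes $O(\beta^{\nu-1})$. By diagonal
invariance, a reflection acts on $\Psi$ in the same way in $u$ as in $v$. So
(4.3) gives, as $\beta\to0$,
\[
I(T_if_1,f_2)=I(f_1,S_if_2),\qquad I(S_if_1,f_2)=I(f_1,T_if_2).
\]
These identities extend to all $a>\frac12$, $b,c>0$ by analyticity. By
Lemma 2.2 and induction on the degree, they determine $I$ from $I(1,1)$. Hence
$I$ is a multiple of $\langle\cdot,\cdot\rangle$.

To find the factor, take $f=(u_1\cdots u_n)^{2L}$ and let $L\to\infty$. By
(0.2), $\|f\|^2\sim L^{-n\nu}(1,1)_0$. The function
\[
\omega\sum_g\Psi(u,g\bar u)\prod_i(1-|u_i|^2)^{1-\nu}
\]
is bounded near the torus. At points of $U$ on the torus it tends to
$|\Delta(u^2)|^{2k}$, since only the term $g=1$ survives. Substituting
$1-|u_i|^2=\tau_i/2L$ and using dominated convergence, we get
\[
I(f,f)\sim\bigl(\pi\Gamma(\nu)(2L)^{-\nu}\bigr)^n(1,1)_0 .
\]
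This gives (5.1).

\pt{5.2. Proof of Theorem B.}
Apply (5.1) to symmetric polynomials in $z=u^2$. In each variable $du$ pushes
forward to $dz/2|z|$. We obtain (0.3) with
\[
w(z)=\Bigl(\frac{2^{2a-2}}{\pi\Gamma(2a-1)}\Bigr)^n|\Delta(z)|^{2k}
\prod_j|z_j|^{b+c-3/2}\sum_{g\in G}
\frac{F(u,g\bar u)}{\prod_j\bigl(1-u_j(g\bar u)_j\bigr)}.\tag{5.2}
\]
The sum is $G$-invariant in $u$, so it is a symmetric function of $z$. It is
real analytic off the hyperplanes.

By the Stone--Weierstrass theorem, the integrals (0.3) determine a symmetric
finite measure. So $w$ is unique. It follows that $w$ is real, symmetric in
$b,c$, and invariant under $z\mapsto e^{i\phi}z$. It also follows that for
$n=1$, in Neretin's range, $w$ equals (0.1).

Finally, if an integrable weight exists, then $\|(z_1\cdots z_n)^L\|^2\to0$ by
dominated convergence. This quantity is asymptotic to $L^{-n\nu}(1,1)_0$, so
$\nu>0$. Theorem B is proved.

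\sect{\S6. Positivity}

\pt{6.1. The matrix $\bF$.}
Let $\bF(u)$ be the $G\times G$ matrix with entries $F(gu,h\bar u)$. Define
$\bE(u)$ from $E$ in the same way.

\st{Proposition 6.1.} {\it Let $a,b,c,k$ be real and $\nu>0$. If
$p_+=a-c$ and $p_-=a+c-1$ lie in $\Wal(|k|)$, then $\bF(u)$ is positive
semidefinite for all $u\in U^\circ$.}

\st{Proof.} We show that the flow $u\mapsto tu$ preserves positivity as $t$
decreases.

{\it The radial equation.} Let $G$ act on $\C^G$ by left translations. Then
$\bF$ commutes with $G$, and $rF$ corresponds to $\bF r$. Put
\[
D_i=\operatorname{diag}\bigl((gu)_i\bigr)_{g\in G},\qquad
H_i(\bA)=\sum_{l\ge1}D_i^l\,\bA\,D_i^{*l}.
\]
The map $H_i$ multiplies the entries by $y_i/(1-y_i)$, and it preserves
positive semidefiniteness. Put $\Av(\bA)=|G|^{-1}\sum_gg\bA g^{-1}$. Then
\[
\Av(\bA q)=\Av(q\bA)\qquad\text{for }q\in\C[G].\tag{6.1}
\]
Along a ray $tu$ put $\tau=-2\log t$. The system (4.1) gives
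\[
\frac{d\bF}{d\tau}=-Z\bF+\sum_iH_i(\bF)R_i
=-Z\bF+n\Av\bigl(H_n(\bF)R_n\bigr),\tag{6.2}
\]
where $H_i$ is taken at the point $tu$, and
$Z=\kappa\sum r_i+k\sum_{i<j,\eps}r_{ij}^\eps$ is central and self-adjoint.

{\it The element $R_n$.} Irreducible representations of $G_n$ correspond to
pairs $(\lambda^+,\lambda^-)$ of Young diagrams with $n$ boxes in total. The
restriction to $G_{n-1}$ is the sum over all ways of removing one box. On the
summand of a box of $\lambda^\pm$ with content $l$, the reflection $r_n$ acts by
$\pm1$, and the Jucys--Murphy element $\sum_{j<n,\eps}r_{nj}^\eps$ acts by $2l$
(see \cite{Ra}). So $R_n$ acts there by $2(p_\pm-kl)$. We call this number the
value of the box.

Call a pair {\it admissible} if all its boxes have positive values. Let
$e_n\in\C[G_n]$ be the central projection onto the admissible types. Then
$e_ne_{n-1}=e_n$. A box added to an admissible pair with fewer than $n$ boxes
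has nonnegative value. Indeed, this is clear if $p_\pm>(n-1)|k|$, and for the
first box of a diagram. Otherwise the values in that diagram are multiples of
$2|k|$, and the value of the new box differs by $2|k|$ from a positive one.
Consequently
\[
R_ne_{n-1}=R_ne_n\ge c_0e_n\qquad\text{for some }c_0>0 .
\]
Put $Q=(R_ne_n)^{1/2}\in\C[G]$. By (6.1),
\[
\Av(\bA R_n)=\Av(Q\bA Q)\qquad\text{whenever }\bA=\bA e_{n-1}.\tag{6.3}
\]

Let $\mathcal A$ be the real space of Hermitian matrices $\bA$ that commute
with $G$ and satisfy $\bA=\bA e_n$. The matrix $D_n$ commutes with $G_{n-1}$.
So (6.3) applies to $H_n(\bA)$ for $\bA\in\mathcal A$. Hence the last term of
(6.2) maps $\mathcal A$ to itself and preserves positive semidefiniteness
there.

{\it Induction.} We prove that, if the moduli $|u_i|$ are distinct, then
$\bE(u)\in\mathcal A$ and $\bE(u)\ge c_1e_n$ for some $c_1=c_1(u)>0$. This is
trivial for $n=0$. The hypothesis on $p_\pm$ passes to smaller ranks.

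Start at a point $u$ with $|u_n|=1$ and all other moduli smaller. Let $\Theta$
be the coordinate projection of $\C^G$ onto $\C^{G_{n-1}}$. By Lemma 4.3,
$\Theta\bE\Theta=\bE^{(n-1)}\oplus0$. In matrix form the relation $E=\Pi_nE$
reads
\[
\bE=\frac{2n}\nu\Av(\Theta\bE\Theta R_n).
\]
By the induction hypothesis and (6.3),
\[
\bE=\frac{2n}\nu\Av(Q\,\Theta\bE\Theta\,Q)\ge c_2\Av(Q\Theta Q),\qquad c_2>0,
\]
and $\bE\in\mathcal A$. Put $Q_1=(Q^2-c_0e_n)^{1/2}$. Using (6.1) and
$\Av(\Theta)=1/2n$, we get
\[
\Av(Q\Theta Q)=\frac{c_0}{2n}\,e_n+\Av(Q_1\Theta Q_1)\ge\frac{c_0}{2n}\,e_n .
\]
So the claim holds at $u$.

Now pass to $tu$ with $t<1$. The coefficients of the radial equation preserve
$\mathcal A$. As in Lemma 4.3, they determine the Taylor series of $\bE(tu)$ at
$t=1$ recursively from its constant term. Hence $\bE(tu)\in\mathcal A$ for all
$t\in(0,1]$. By continuity, the lower bound holds for $t$ close to $1$. By
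(6.2), the matrix $e^{\tau Z}\bF$ satisfies a linear equation whose right side
preserves the positive cone of $\mathcal A$. Picard iteration shows that this
matrix increases with $\tau$. So the lower bound holds for all $t$, and the
induction is complete.

For arbitrary $u\in U^\circ$ the proposition follows by continuity.

\pt{6.2. The symmetry $k\mapsto1-k$.}
Denote the sum over $G$ in (5.2) by $\Sigma_k(u)$. It is defined for all
complex $k$.

\st{Lemma 6.2.} {\it $\Sigma_k=\Sigma_{1-k}$.}

\st{Proof.} Let $\chi(g)$ be the sign of the permutation underlying $g$.
Multiplying the components by $\chi(g)$ changes the sign of $k$ in (4.1) and
keeps the normalization of Lemma 4.3. Hence
\[
\Sigma_{1-k}(u)=\sum_g\chi(g)\Psi_{k-1}(u,g\bar u).
\]
Let $k>1$. By fact (iv) of 1.2, symmetric polynomials in $z$ satisfy
\[
\langle\Delta f_1,\Delta f_2\rangle_{k-1}=\langle f_1,f_2\rangle_k .
\]
Apply (5.1), with $k-1$ in place of $k$, to the left side. We obtain (0.3) with
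the weight (5.2) in which $\Sigma_k$ is replaced by $\Sigma_{1-k}$. By
uniqueness of the weight, $\Sigma_k=\Sigma_{1-k}$ for $k>1$. Both sides are
entire in $k$.

\pt{6.3. Proof of Theorem C\,a).}
Since $w$ is symmetric in $b,c$, we may assume $a-c,\,a+c-1\in\Wal(\theta)$.
By Lemma 6.2, it suffices to show that $\Sigma_k>0$ under the hypotheses of
Proposition 6.1.

A nonzero solution of (4.1) does not vanish as a vector at any point of
$U^\circ$. So $\bF(u)$ is a nonzero positive semidefinite matrix. Its diagonal
entries are equal, hence positive. The matrix with entries
$\prod_j(1-(gu)_j(h\bar u)_j)^{-1}$ is positive definite, being the Szeg\H o
kernel at distinct points. By Schur's theorem, the entrywise product of these
two matrices is positive definite. The sum of its entries is
$|G|\,\Sigma_k(u)$. Thus $w>0$.

Let $f=\sum f_d$ be the homogeneous expansion of a symmetric holomorphic
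function in $\D^n$. Since $w$ is invariant under $z\mapsto e^{i\phi}z$,
Parseval's identity gives
\[
\int|f|^2w\,dz=\sum_d\int|f_d|^2w\,dz=\sum_d\|f_d\|^2 .
\]
This identifies $W^a_{b,c}$ with the weighted Bergman space.

\st{Remark.} Let $a=c$ and $2a-1=k$. The only admissible pair is
$(\varnothing,(1^n))$, so $rF=-F$ for every reflection $r$. Then (4.1) is a
scalar equation and the sum in (5.2) is a Cauchy determinant. We get
\[
w(z)=(\pi\Gamma(k))^{-n}\,|\Delta(z)|^2\prod_{i,j}(1-z_i\bar z_j)^{k-1}.
\]
Up to normalization, this is the density found in \cite{KK}.

\st{Remark.} For $k=1$, Lemma 6.2 reduces the sum to $k=0$, where the variables
separate. So $w$ is $|\Delta(z)|^2$ times a product of weights of rank one.

\sect{\S7. Necessity of the Wallach condition}

\pt{7.1. Proof of Theorem C\,b).}
By Lemma 6.2 we may assume $\theta=k\le1/n$. Put $t_0=\min(1,b+c)$ and
\[
D=|b+c-1|,\qquad d=a+\min(b,c)-t_0,\qquad d'=a+\max(b,c)-t_0 .
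\]
Suppose that $w\ge0$ and $d\notin\Wal(k)$. Then there is $N\in\{0,\dots,n-1\}$
such that $d<Nk$, and $d>qk$ for all integers $0\le q<N$. For $0\le q\le N$ put
\[
M_q(x)=\frac{\Gamma(x)\,\Gamma(x+D-qk)\,\Gamma(x+1-k-qk)}
{\Gamma(x+d-qk)\,\Gamma(x+d'-qk)\,\Gamma(x+1-k)} .
\]
Then $M_0(x)=m(x-t_0)$ and $M_q(x)\gamma(x)=M_{q+1}(x+k)$. Each $M_q$ is
holomorphic for $\operatorname{Re}x>0$ and is $O(|x|^{-\nu})$ at infinity
there. For $q<N$ it has a simple pole at $0$.

We claim that for each $q\le N$, with $l=n-q$, there are a positive measure
$\mu_q$ on $(\overline\D\setminus0)^l$ and a constant $C_q\ne0$ such that
\[
\int|P_\lambda|^2\,|z_1\cdots z_l|^{2t}\,d\mu_q
=C_q\,(P_\lambda,P_\lambda)_0\prod_{j=1}^lM_q\bigl(t+\lambda_j+(l-j)k\bigr)
\tag{7.1}
\]
for all $t>0$ and all Jack polynomials in $l$ variables.

It is enough to find a finite positive measure $\mu'$ on $\overline\D^l$ for
which $\int|P_\lambda|^2d\mu'$ equals the right side at one value $t=t'>0$.
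Indeed, put $\mu_q=|z_1\cdots z_l|^{-2t'}\mu'$ on $(\overline\D\setminus0)^l$.
Replacing $\lambda$ by $\lambda+(L^l)$ gives (7.1) at $t=t'+L$ for
$L=1,2,\dots$. Both sides are bounded and holomorphic for
$\operatorname{Re}t>t'$, so they agree there by Carlson's theorem. By Landau's
theorem \cite[Ch.~II]{Wi}, the Laplace transform of a positive measure is
singular at its abscissa of convergence. Hence (7.1) holds for all $t>0$.

For $q=0$ take $\mu'=w\,dz$ and $t'=t_0$. Suppose that (7.1) holds for some
$q<N$. As $t\to0$, the measures $t\,|z_1\cdots z_l|^{2t}\mu_q$ have bounded
mass, by (7.1) with $\lambda=0$. Their mass on each set
$|z_1\cdots z_l|\ge\beta>0$ tends to zero. So a weak limit point is supported
on $z_1\cdots z_l=0$. Deleting the first zero coordinate turns it into a
measure $\mu'$ on $\overline\D^{l-1}$. Take $\lambda_l=0$ in (7.1), multiply by
$t$, and pass to the limit. By (1.1) and $M_q(x)\gamma(x)=M_{q+1}(x+k)$, the
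measure $\mu'$ has the required integrals for $q+1$, with $t'=2k$. This proves
the claim.

Now take $q=N$, $\lambda=0$ and $t=Nk-d>0$. The right side of (7.1) vanishes,
so $\mu_N=0$. But the right side is nonzero for large $t$. This contradiction
completes the proof.

\pt{7.2. Comments.}
The range in Theorem B is exact for all $n,b,c,k$. The conditions of
Theorem C\,a) are exact in the region described in 0.2. They are also exact for
$a=c$, $k<1$, $\theta\le1/n$. In that case $m$ does not depend on $b$, so we
may take $b$ large, and $w\ge0$ if and only if $2a-1\in\Wal(\theta)$.

They are not necessary everywhere. For $n=1$ the weight (0.1) is visibly
positive when $a>b$, $a>c$, $2a>1$. Theorem C\,a) covers this range except for
the corner $a+b<1$, $a+c<1$. We do not know whether, in every rank, the
inequalities $a-b\ge\delta$, $a-c\ge\delta$, $2a-1>\delta$ imply $w\ge0$. By
Theorem C\,a) they do when $b+c\ge1$.

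\end{document}
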